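\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\spec}{\mathrm{spec}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\proj}[1]{|#1\rangle\!\langle#1|}

\title{\Large\sc A Trace Argument for the Stability\\
of Fixed Points of Quantum Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Szehr and Wolf that the condition
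number for the fixed points of a quantum channel in dimension $d$ lies between
$1/\delta$ and $2(5\pi/3+2\sqrt2)d^3/\delta$, where $\delta$ is the distance from
$1$ to the rest of the spectrum. Earlier proofs of the upper bound use
interpolation by analytic functions. Ours uses a telescoping sum and the fact
that a diagonal entry of a positive semidefinite matrix is at most its trace.
It applies to all positive trace-preserving maps and gives the smaller bound
$8d^2/\delta$.
\end{abstract}

\section{Introduction}

A quantum Markov process that is meant to prepare a given state will in practice
run with a slightly wrong transition map. One would then like to know how far
the stationary state has moved. Szehr and Wolf \cite{SW} answered this question
with an inequality
\[
\|\rho_1-\rho_2\|_1\leq\kappa\,\|\cT_1-\cT_2\|_{1\to1}
\]
between stationary states $\rho_i$ of positive trace-preserving maps $\cT_i$ on
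$d\times d$ matrices. They showed that their condition number
$\kappa=\kappa(\cT_1)$ is determined by the spectrum up to a dimensional factor:
\begin{equation}\label{eq:SW}
\frac1\delta\leq\kappa\leq\frac{2(5\pi/3+2\sqrt2)\,d^3}{\delta},
\qquad
\delta:=\min_{\lambda\in\spec[\cT_1]\setminus\{1\}}|1-\lambda|.
\end{equation}
These are Thms.~1 and 3 of \cite{SW}, and they have classical predecessors in
the work of Schweitzer \cite{Schweitzer} and Seneta \cite{Seneta}. The present
note proves both from scratch. The finite time estimates in the second part of
\cite{SW} are independent of them and are not discussed here.

The difficulty lies in the upper bound of Eq.~\eqref{eq:SW}: the transition map
may have large Jordan blocks, and yet only the first power of $1/\delta$ appears.
In \cite{SW} this is deduced from a resolvent estimate of Zarouf \cite{Zarouf},
followed by an approximation argument for eigenvalues on the unit circle.
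Zarouf's proof uses Nikolski's reduction to an interpolation problem in the
Wiener algebra \cite{Nikolski}, the Malmquist--Walsh basis of a model space, and
Hardy's inequality. Szehr \cite{Szehr} later found a resolvent estimate linear
in the degree of the minimal polynomial and applied it to Markov chains, and
Szehr and Zarouf \cite{SZ} improved its constant. The order $d^2/\delta$ is
therefore already known. These later proofs also construct a rational
interpolant from Blaschke products and estimate its Wiener norm through a Hardy
space norm.

We will not need an interpolant. An almost stationary matrix yields a scalar
sequence that has sum one, has small $\ell^2$-norm, and obeys a linear
recurrence. A single trace shows that such a recurrence must have a
characteristic root near $1$. Jordan blocks and eigenvalues on the unit circle
require no separate treatment.

The closest source for this argument is the work of Davies and Simon \cite{DS}.
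They use the positivity of the Hermitian part of $(1+A)(1-A)^{-1}$ for a Hilbert
space contraction $A$, and they reach power-bounded matrices by geometric
damping, at the price of a factor $\delta^{-3/2}$ in place of $\delta^{-1}$
\cite[Prop.~2.1, Thm.~6.4]{DS}. Damping also appears in
\cite{Nikolski,Szehr,SZ}. What we add is the observation that the same
positivity, applied to the shift on scalar sequences and combined with
telescoping, gives the correct power of $\delta$ directly.

Sec.~\ref{sec:prel} collects the linear algebra we use. The perturbation
inequality is derived in Sec.~\ref{sec:ineq} and the spectral bounds in
Sec.~\ref{sec:spec}.

\section{Preliminaries}\label{sec:prel}

\subsection{States and norms}

A \emph{state} is a positive semidefinite element of $\cM_d(\C)$ with trace one.
We write $\|X\|_1$ for the trace norm and $\|\cdot\|_{1\to1}$ for the norm it
induces on linear maps. The \emph{contraction coefficient} of a linear map
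$\mathcal L$ on $\cM_d(\C)$ is
\[
\tau(\mathcal L):=\sup\big\{\|\mathcal L(\sigma)\|_1\ \big|\
\sigma=\sigma^\dagger,\ \tr[\sigma]=0,\ \|\sigma\|_1\leq1\big\}.
\]

\subsection{Transition maps and their fixed points}

Let $\cT$ be a positive, trace-preserving linear map on $\cM_d(\C)$. It preserves
Hermiticity, and splitting a Hermitian matrix into its positive and negative
parts gives
\begin{equation}\label{eq:contr}
\|\cT(X)\|_1\leq\|X\|_1\qquad\text{for }X=X^\dagger.
\end{equation}
The powers of $\cT$ are thus bounded. Hence all eigenvalues lie in the closed
unit disc and the eigenvalue $1$ has only trivial Jordan blocks, so that
\[
\cM_d(\C)=\ker(\id-\cT)\oplus V,\qquad V:=\operatorname{ran}(\id-\cT).
\]
The averages $\frac1n\sum_{k=1}^n\cT^k$ are the identity on the first summand and
tend to zero on $V$. Their limit $\cT^\infty$ is therefore the projection onto
the fixed points along $V$, and it is again positive and trace-preserving. The
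\emph{fundamental map}
\[
\cZ(\cT):=\big(\id-(\cT-\cT^\infty)\big)^{-1}
\]
is the identity on fixed points and the inverse of $\id-\cT$ on $V$. It preserves
Hermiticity because its inverse does.

Suppose that $\cT\neq\id$, which is the same as $V\neq\{0\}$. Let
$\prod_{j=1}^m(z-\lambda_j)$ be the minimal polynomial of $\cT$ restricted to
$V$. Its roots are exactly the eigenvalues of $\cT$ other than $1$. All elements
of $V$ are traceless, so $m\leq d^2-1$. We set
\begin{equation}\label{eq:K}
\delta:=\min_j|1-\lambda_j|\leq2,\qquad
K:=\sum_{j=1}^m\frac1{|1-\lambda_j|}\leq\frac{d^2-1}{\delta}.
\end{equation}

\section{Sensitivity of Fixed Points}

\subsection{The perturbation inequality}\label{sec:ineq}

We first recall why $\tau(\cZ)$ is a condition number. This short step is the
argument of \cite{Schweitzer,SW}.

\begin{theorem}\label{thm:pert}
Let $\cT_1,\cT_2$ be positive, trace-preserving linear maps on $\cM_d(\C)$, let
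$\rho_2$ be a state fixed by $\cT_2$, and put $\rho_1:=\cT_1^\infty(\rho_2)$. Then
\[
\|\rho_1-\rho_2\|_1\leq\tau\big(\cZ(\cT_1)\big)\,\|\cT_1-\cT_2\|_{1\to1}.
\]
\end{theorem}

\begin{proof}
The difference $\rho_2-\rho_1$ lies in $\ker\cT_1^\infty$, and $\id-\cT_1$ maps it
to the traceless Hermitian matrix $\sigma:=(\cT_2-\cT_1)(\rho_2)$. Hence
$\rho_2-\rho_1=\cZ(\cT_1)(\sigma)$, and
$\|\sigma\|_1\leq\|\cT_1-\cT_2\|_{1\to1}$.
\end{proof}

\subsection{Eigenvalue bounds on $\tau(\cZ)$}\label{sec:spec}

The next theorem contains Eq.~\eqref{eq:SW}, since
$8d^2<2(5\pi/3+2\sqrt2)d^3$. The identity map is excluded only because $\delta$
is undefined for it.

\begin{theorem}\label{thm:main}
Every positive, trace-preserving linear map $\cT\neq\id$ on $\cM_d(\C)$ satisfies
\[
\frac1\delta\ \leq\ \tau\big(\cZ(\cT)\big)\ \leq\ 1+8K\ \leq\ \frac{8d^2}{\delta}.
\]
\end{theorem}

We prepare the proof with an inequality for sequences $a=(a_n)_{n\geq0}$ of
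complex numbers. Let $S$ be the shift, $(Sa)_n:=a_{n+1}$.

\begin{lemma}\label{lem:trace}
If $|\mu_1|,\dots,|\mu_m|<1$ and $\prod_{j=1}^m(S-\mu_j)\,a=0$, then
\[
\Big|\sum_na_n\Big|^2\leq
\Big(\re\sum_{j=1}^m\frac{1+\mu_j}{1-\mu_j}\Big)\sum_n|a_n|^2.
\]
\end{lemma}

\begin{proof}
The solutions of the recurrence form an $m$-dimensional space $F$. In the
coordinates given by the first $m$ terms, $S$ acts on $F$ as the companion matrix
with eigenvalues $\mu_1,\dots,\mu_m$. In particular all solutions decay
exponentially. Give $F$ the inner product of $\ell^2$ and consider on it the
operator
\[
G:=(1+S)(1-S)^{-1}=1+2S+2S^2+\cdots.
\]
For every $b\in F$,
\[
\re\langle b,Gb\rangle=\sum_n|b_n|^2+2\re\sum_{n<k}\bar b_nb_k
=\Big|\sum_nb_n\Big|^2 .
\]
So the Hermitian part of $G$ is positive semidefinite, and its norm is at most
its trace. This trace is $\re\sum_j(1+\mu_j)/(1-\mu_j)$. Now take $b=a$.
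\end{proof}

Applied to a damped orbit of $\cT$, the lemma shows that no matrix in $V$ can be
too close to stationary:

\begin{proposition}\label{prop:key}
Every Hermitian $Y\in V$ satisfies $\|Y\|_1\leq4K\,\|Y-\cT(Y)\|_1$.
\end{proposition}

\begin{proof}
We may assume $\|Y\|_1=1$. Choose a unitary $U$ with $\tr[UY]=1$. The number
$\eps:=\|Y-\cT(Y)\|_1$ is positive, as $V$ contains no nonzero fixed point. Put
$r:=1/(1+\eps)$, so that $1-r=r\eps$, and define
\[
a_n:=r^n\,\tr\big[U\,\cT^n\big(Y-r\cT(Y)\big)\big].
\]
The sum of the $a_n$ telescopes to $\tr[UY]$. Moreover
$\|Y-r\cT(Y)\|_1\leq(1-r)+r\eps=2(1-r)$, so Eq.~\eqref{eq:contr} gives
$|a_n|\leq2(1-r)r^n$. Thus
\[
\sum_na_n=1,\qquad\sum_n|a_n|^2\leq\frac{4(1-r)}{1+r}.
\]
Since $\prod_j(r\cT-r\lambda_j\,\id)$ vanishes on $V$, the sequence $a$ satisfies
the recurrence of Lemma~\ref{lem:trace} with $\mu_j=r\lambda_j$. We have
$|1+r\lambda_j|\leq1+r$ and, because $\re(1-\lambda_j)\geq0$, also
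$|1-r\lambda_j|=r\,|\eps+1-\lambda_j|\geq r\,|1-\lambda_j|$. The lemma therefore
yields
\[
1\leq\frac{(1+r)K}{r}\cdot\frac{4(1-r)}{1+r}=4K\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
Write $\cZ:=\cZ(\cT)$. For the lower bound we use the standard device of
maximizing over a phase (cf.~\cite{RT} for classical contraction coefficients).
Take $X\neq0$ with $\cT(X)=\lambda X$ and $|1-\lambda|=\delta$. Then $X\in V$, so
the matrices $H(z):=zX+\bar zX^\dagger$, $z\in\C$, are Hermitian and traceless.
They do not all vanish, and $\cZ(H(z))=H\big(z/(1-\lambda)\big)$. With
$M:=\max_{|z|=1}\|H(z)\|_1>0$ we get
\[
\frac M\delta=\max_{|z|=1}\|\cZ(H(z))\|_1\leq\tau(\cZ)\,M.
\]

For the upper bound let $\sigma$ be Hermitian with $\|\sigma\|_1\leq1$. Then
$\cZ(\sigma)=\cT^\infty(\sigma)+Y$, where $Y\in V$ is Hermitian and
$Y-\cT(Y)=\sigma-\cT^\infty(\sigma)$. By Prop.~\ref{prop:key} and by
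Eq.~\eqref{eq:contr} for $\cT^\infty$,
\begin{equation}\label{eq:final}
\|\cZ(\sigma)\|_1\leq\|\cT^\infty(\sigma)\|_1+4K\,\|\sigma-\cT^\infty(\sigma)\|_1
\leq1+8K.
\end{equation}
Finally, Eq.~\eqref{eq:K} gives
$1+8K\leq\big(2+8(d^2-1)\big)/\delta\leq8d^2/\delta$.
\end{proof}

\begin{remark}
The following comments are not needed for the proof.

(i) The inequality in Lemma~\ref{lem:trace} is known in function theory. It
expresses the norm of the reproducing kernel at the point $1$ in the model space
of a finite Blaschke product, see e.g.\ \cite{BZ}. In this sense our argument is
dual to the interpolation method of \cite{Nikolski,Szehr,SZ}. The trace replaces
both the construction of the kernel and the computation of its norm.

(ii) If the stationary state is unique, then $\cT^\infty$ annihilates traceless
matrices and Eq.~\eqref{eq:final} gives $\tau(\cZ)\leq4K$. This is a quantum
analogue of Seneta's eigenvalue sum bound \cite{Seneta}, and the constant cannot
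be taken below $1$. Indeed, the channel that measures in the basis
$|1\rangle,\dots,|d\rangle$ and on outcome $i$ prepares $|\min(i+1,d)\rangle$ has
minimal polynomial $z^{d-1}$ on $V$, so $K=d-1$. Its fundamental map sends
$\proj1-\proj d$ to $\sum_{i<d}(\proj i-\proj d)$, so $\tau(\cZ)\geq d-1$.

(iii) The proof of Prop.~\ref{prop:key} works for a contraction on any
finite-dimensional normed space that does not have $1$ as an eigenvalue, with a
norming functional in place of $\tr[U\,\cdot\,]$. An operator $A$ with
$\sup_{n\geq0}\|A^n\|\leq C$ is a contraction for the norm
$\sup_{n\geq0}\|A^nx\|$, which lies between $\|x\|$ and $C\|x\|$. Applying the
argument to $A/\zeta$ gives
\[
\|(\zeta-A)^{-1}\|\leq4C\sum_{j=1}^m\frac1{|\zeta-\lambda_j|}
\qquad\text{for }|\zeta|\geq1,\ \zeta\notin\spec[A],
\]
where the $\lambda_j$ are now the roots of the minimal polynomial of $A$. This
implies the estimate from \cite{Zarouf} on which \cite{SW} relies. For
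comparison, the bound of \cite{SZ} on the unit circle has the slightly smaller
constant $\frac32\sqrt{e^2-1}\approx3.79$, with $m$ times the largest term in
place of the sum.
\end{remark}

\section{Outlook}

The spectral bounds of Szehr and Wolf follow from finite-dimensional linear
algebra, with positivity of the transition map entering only through preservation
of Hermiticity and Eq.~\eqref{eq:contr}. The example in Remark~(ii) shows that
$\delta\,\tau(\cZ)$ can be of order $d$, while Thm.~\ref{thm:main} bounds it by
$8d^2$. We have not determined the true order for quantum channels. For general
contractions, linear growth in the dimension of the underlying space is
unavoidable \cite{DS}, so a bound of smaller order than $d^2$ would have to use
more of the structure of channels than the argument above does.

\end{document}
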